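\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}_1(\mathbb{D})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Entropy Rates and Bounded Coefficients\\ for Orthogonal Greedy Algorithms in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Hilbert space, the error of the orthogonal greedy algorithm on the convex hull of a dictionary is known to be at most a constant times the metric entropy $\epsilon_n$ of that hull. We determine the sharp form of this estimate in $L^p$. The error is $O((\log n)^{1-2/p}\epsilon_n)$ for $2\leq p<\infty$ and $O(n^{1/p-1/2}\epsilon_n)$ for $1<p\leq 2$. This improves the previous bounds by a power of $n$ for every $p\neq 2$. We then give a regularized greedy algorithm which attains the entropy rate with no loss for all $1<p<\infty$, and whose coefficients are uniformly bounded in $\ell^1$. The bound on the coefficients is new in Hilbert spaces as well, where it answers a question of Siegel and Xu. All of these estimates allow for noise in the target function. Finally, we construct dictionaries which show that, without regularization, neither the logarithm nor the power of $n$ can be reduced.
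\end{abstract}

\section{Introduction}
Let $1<p<\infty$, let $q=p/(p-1)$, and let $\D$ be a bounded subset of a real space $L^p(\Omega)$, called the dictionary. The measure space $\Omega$ is arbitrary, so the case $p=2$ covers every real Hilbert space. Given a target $f\in L^p(\Omega)$, we wish to compute an accurate approximation of the form
\begin{equation}\label{expansion}
 f_n=\sum_{i=1}^n a_ig_i,\qquad g_i\in\D .
\end{equation}
Fitting a shallow neural network and expanding a signal in a redundant frame are two instances of this problem.

Write $Jx=|x|^{p-2}x$ and $\ip{F}{g}=\int Fg$. The method we study is
\begin{equation}\label{cga}
 f_0=0,\quad g_k=\arg\max_{g\in\D}|\ip{J(f-f_{k-1})}{g}|,\quad
 f_k=\arg\min_{v\in\operatorname{span}(g_1,\dots,g_k)}\|f-v\|_p .
\end{equation}
For $p=2$ this is the orthogonal greedy algorithm \cite{pati}. Its extension to other $p$ is due to Temlyakov \cite{temlyakov} and is called the Chebyshev greedy algorithm. As usual, we assume that maxima over $\D$ are attained.

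Let $B_1(\D)$ be the closed convex hull of $\pm\D$, and let $\|f\|_{\K}=\inf\{t>0:f\in tB_1(\D)\}$ be the variation norm. For $f\in B_1(\D)$ the error of \eqref{cga} is $O(n^{-1/\max(q,2)})$ \cite{devore,temlyakov}. Faster rates depend on the compactness of $B_1(\D)$, which we measure by the entropy numbers
\begin{equation}
 \epsilon_n=\epsilon_n(B_1(\D))=\inf\{\epsilon>0:\ \text{$2^n$ balls of radius $\epsilon$ in $L^p$ cover $B_1(\D)$}\}.
\end{equation}
Building on \cite{barron}, Siegel and Xu \cite[Theorem 1]{sx} proved that if $p=2$ and $\epsilon_n=O(n^{-\gamma})$ with $\gamma>\frac12$, then
\begin{equation}\label{sx-bound}
 \|f-f_n\|_2^2\leq\|f-h\|_2^2+K\|h\|_{\K}^2n^{-2\gamma}\qquad\text{for all }h\in\K .
\end{equation}
Li and Siegel \cite{ls} later obtained the direct comparison $\|f-f_n\|_2\leq C\|f\|_{\K}\epsilon_n$, which needs no assumption on the decay of $\epsilon_n$.

These results leave two problems. The first is that they do not control the coefficients in \eqref{expansion}. Siegel and Xu \cite{sx} ask whether any greedy algorithm has the entropy rate together with a uniform bound on $\sum_i|a_i|$. The second is that the rate deteriorates outside of Hilbert spaces. The best estimate we know of is due to Li \cite{li}. It involves the Banach--Mazur distance to Euclidean space, and for $f\in B_1(\D)\subset L^p$ it reads
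\begin{equation}\label{li-bound}
 \|f-f_n\|_p\leq C\epsilon_n\cdot
 \begin{cases} n^{\frac2p-1},&1<p\leq2,\\ n^{\frac12-\frac1p},&2\leq p<\infty.\end{cases}
\end{equation}

In this work we solve both problems. We first show that the factor in \eqref{li-bound} can be replaced by
\begin{equation}\label{Lambda}
 \Lambda_p(n)=\begin{cases} n^{\frac1p-\frac12},&1<p\leq2,\\ (\log en)^{1-\frac2p},&2\leq p<\infty,\end{cases}
\end{equation}
and by nothing of smaller order. We next add a penalty on the coefficients to the projection step. For $p=2$, under the hypothesis of \eqref{sx-bound}, the penalized algorithm satisfies
\begin{equation}
 \|f-f_n\|_2^2+cn^{-2\gamma}\Big(\sum_{i=1}^n|a_i|\Big)^2\leq\|f-h\|_2^2+K\|h\|_{\K}^2n^{-2\gamma},
\end{equation}
and taking $h=f$ answers the question from \cite{sx}. Lastly, we remove the factor $\Lambda_p(n)$ by changing the functional used to select $g_k$. The result is a greedy algorithm such that, for every $1<p<\infty$ and $\gamma>0$,
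\begin{equation}\label{headline}
 \epsilon_n=O(n^{-\gamma})\quad\Longrightarrow\quad
 \|f-f_n\|_p\leq K\|f\|_{\K}n^{-\gamma}\ \text{ and }\ \sum_{i=1}^n|a_i|\leq K\|f\|_{\K}.
\end{equation}
Like \eqref{cga}, it maximizes one linear functional over $\D$ in each step.

As an example, take the dictionary of ReLU$^k$ ridge functions on the unit ball of $\R^d$ and put $\gamma=\frac12+\frac{2k+1}{2d}$. Here $\epsilon_n=O(n^{-\gamma})$ for $p\leq2$ \cite{sx-sharp}, and the same holds up to logarithms for $p>2$ (see \cite{zonoids,li}). For $p>2$, and ignoring logarithms, \eqref{li-bound} gives the order $\frac1p+\frac{2k+1}{2d}$, while \eqref{Lambda} shows that the same algorithm has the full order $\gamma$.

We follow \cite{sx,ls} in comparing the volume of a skewed cross-polytope with that of a covering. Those papers, and \cite{li}, use the comparison to bound the distance from $g_k$ to the span of its predecessors. We apply it to the selecting functionals instead, which reduces the whole analysis to a bound on the square function of their increments.

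Section \ref{analysis} contains this reduction and the analysis of \eqref{cga}, with and without a penalty. Section \ref{regularized} proves \eqref{headline}. Section \ref{lower} shows that \eqref{Lambda} is sharp, and Section \ref{conclusion} lists some remaining questions. Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $p$ and may change from line to line.

\section{Analysis of the Chebyshev Greedy Algorithm}\label{analysis}
Fix weights $\lambda_1,\lambda_2,\ldots\geq0$. The \emph{penalized algorithm} selects $g_k$ as in \eqref{cga} and sets $f_k=\sum_{i\leq k}a_ig_i$, where the coefficients (which depend on $k$) attain
\begin{equation}\label{penalized}
 E_k:=\min_{a\in\R^k}\Big(\Big\|f-\sum_{i=1}^ka_ig_i\Big\|_p^p+\sum_{i=1}^k|\lambda_ia_i|^p\Big)^{1/p}.
\end{equation}
If all weights vanish this is \eqref{cga}, and $E_k=\|f-f_k\|_p$. If $E_k=0$ we stop and keep $f_k$. Our bounds are stated in terms of
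\begin{equation}
 \delta_n=\epsilon_n+n^{-1/q}\max_{n/2<k\leq n}\lambda_k .
\end{equation}

We absorb the penalty by giving each selected element a coordinate of its own, a device familiar from ridge regression and from the analysis of the perceptron \cite{freund}. Adjoin to $\Omega$ a disjoint copy of $\mathbb N$ with counting measure, and extend functions on $\Omega$ by zero. In this section and the next, integrals are taken over the enlarged space. Let $e_k$ be the indicator of the point $k$ and put $d_k=g_k+\lambda_ke_k$. Then $E_k=\|r_k\|_p$, where $r_k=f-\sum_{i\leq k}a_id_i$ is the residual of the best approximation to $f$ from $\operatorname{span}(d_1,\dots,d_k)$. Consider the nested affine spaces
\begin{equation}
 A_k=\{F\in L^q:\ \ip Ff=1,\ \ip F{d_i}=0\text{ for }1\leq i\leq k\},\qquad k\geq0.
\end{equation}
Suppose $E_k>0$. Each $F\in A_k$ satisfies $1=\ip F{r_k}\leq\|F\|_qE_k$. The optimality conditions for \eqref{penalized} show that $Jr_k/E_k^p\in A_k$, and this element has norm $1/E_k$. Thus
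\begin{equation}\label{duality}
 \min_{F\in A_k}\|F\|_q=1/E_k .
\end{equation}
The minimizer $Jr_k/E_k^p$ vanishes at the point $k+1$, and on $\Omega$ it is a positive multiple of $J(f-f_k)$. It therefore satisfies the hypotheses on $F_k$ in the following lemma.

\begin{lemma}\label{volume}
 Let $F_k\in A_k$ for $0\leq k\leq n$, and put $u_k=F_k-F_{k-1}$. Let $h\in\K$. Suppose that for each $k<n$ we have $\ip{F_k}{e_{k+1}}=0$, that $g_{k+1}$ maximizes $|\ip{F_k}{g}|$ over $g\in\D$, and that $\theta_k:=1-\|F_k\|_q\|f-h\|_p$ is positive. Then
 \begin{equation}
  \delta_n\|h\|_{\K}\Big\|\Big(\sum_{k=1}^n\theta_{k-1}^{-2}u_k^2\Big)^{1/2}\Big\|_q\geq c .
 \end{equation}
\end{lemma}
The increments $u_k$ form a triangular system with the $d_k$, so they map the convex hull of the $\pm d_k$ to a set of large volume. If their square function were small, they would map every small ball to a set of small volume, and no efficient covering could exist.

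\begin{proof}
 By the choice of $g_k$,
 \[
  1=\ip{F_{k-1}}{f-h}+\ip{F_{k-1}}h\leq\|F_{k-1}\|_q\|f-h\|_p+\|h\|_{\K}|\ip{F_{k-1}}{g_k}| .
 \]
 Moreover $\ip{u_k}{d_j}=0$ for $j<k$, and $\ip{u_k}{d_k}=-\ip{F_{k-1}}{g_k}$. Hence $v_k=\|h\|_{\K}u_k/\theta_{k-1}$ satisfies
 \begin{equation}\label{triangular}
  \ip{v_k}{d_j}=0\quad(j<k),\qquad|\ip{v_k}{d_k}|\geq1 .
 \end{equation}
 Let $I=\{k:n/2<k\leq n\}$ and $N=|I|\geq n/2$. Let $Q$ be the convex hull of $\{\pm d_k:k\in I\}$, and define $T:L^p\to\R^N$ by $Tx=(\ip{v_k}x)_{k\in I}$. By \eqref{triangular}, the volume of $T(Q)$ is at least $2^N/N!\geq(2/N)^N$.

 A point of $Q$ has the form $\sum_{k\in I}t_kg_k+\sum_{k\in I}t_k\lambda_ke_k$ with $\sum|t_k|\leq1$. The first sum lies in $B_1(\D)$, which is covered by $2^n\leq4^N$ balls of any radius greater than $\epsilon_n$. In the second sum, round each $t_k$ toward zero to a multiple of $1/N$. There are at most $2^N\binom{2N}N\leq8^N$ outcomes, and the rounding error has norm at most $N^{-1/q}\max_{k\in I}\lambda_k$. So $Q$ is covered by $32^N$ balls of any radius greater than $2\delta_n$. If $Z$ is the image under $T$ of the unit ball of $L^p$, comparing volumes gives
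 \begin{equation}\label{compare}
  2/N\leq64\,\delta_n|Z|^{1/N}.
 \end{equation}

 Urysohn's inequality \cite[Chapter 1]{pisier} states that, for a compact convex $Z\subset\R^N$, the ratio $(|Z|/|B_2^N|)^{1/N}$ is at most the mean of the support function of $Z$ over the unit sphere. Here $B_2^N$ is the Euclidean unit ball, and our support function is $t\mapsto\|\sum t_kv_k\|_q$. Let $\Gamma$ be a standard Gaussian vector in $\R^N$. Since $|B_2^N|^{1/N}\leq CN^{-1/2}$ and $\mathbb E|\Gamma|\geq cN^{1/2}$, we get
 \[
  |Z|^{1/N}\leq\frac CN\Big(\mathbb E\Big\|\sum_{k\in I}\Gamma_kv_k\Big\|_q^q\Big)^{1/q}
  \leq\frac CN\Big\|\Big(\sum_{k\in I}v_k^2\Big)^{1/2}\Big\|_q ,
 \]
 where the last step is Fubini's theorem. Substituting this in \eqref{compare} proves the lemma.
\end{proof}

To bound the square function we use the Bregman divergence $D(x,y)=|x|^q-|y|^q-q|y|^{q-2}y(x-y)$ of two real numbers. By Taylor's formula,
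\begin{equation}\label{bregman}
 D(x,y)=q(q-1)(x-y)^2\int_0^1(1-t)|y+t(x-y)|^{q-2}dt\geq c\max(|x|,|y|)^{q-2}(x-y)^2
\end{equation}
for $(x,y)\neq(0,0)$. Indeed, on the compact set $\max(|x|,|y|)=1$ the integral is at least $\frac12$ if $q\leq2$, and is positive and continuous if $q>2$. In particular,
\begin{equation}\label{bregman2}
 D(x,y)\geq c|x-y|^q\quad(q\geq2),\qquad D(x,y)\geq c\big(|x|^{q/2}-|y|^{q/2}\big)^2\quad(q\leq2),
\end{equation}
where the second bound uses $1-t^{q/2}\leq1-t$ on $[0,1]$. For $q\leq 2$ and $M=\max_{0\leq k\leq n}|F_k|$, \eqref{bregman} also gives $u_k^2\leq CM^{2-q}D(F_k,F_{k-1})$. H\"older's inequality then shows that, for all real $w_k$,
\begin{equation}\label{square-max}
 \Big\|\Big(\sum_{k=1}^nw_k^2u_k^2\Big)^{1/2}\Big\|_q^2\leq C\|M\|_q^{2-q}\sum_{k=1}^nw_k^2\int D(F_k,F_{k-1})\qquad(q\leq2).
\end{equation}

We also need a standard property of Bregman divergences (cf.\ \cite{chen}). If $\Psi$ is a finite convex functional and $F$ minimizes $\Phi=\|\cdot\|_q^q+\Psi$ over a convex set $A$, then
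\begin{equation}\label{three-point}
 \Phi(G)\geq\Phi(F)+\int D(G,F)\qquad\text{for all }G\in A.
\end{equation}
This holds because the derivative of $\Phi$ at $F$ in the direction $G-F$ is non-negative, and is at most $q\ip{|F|^{q-2}F}{G-F}+\Psi(G)-\Psi(F)$.

From now on $\bar p=\min(p,2)$ and $\bar q=\max(q,2)$. These are conjugate exponents.

\begin{lemma}\label{square}
 Suppose $E_n>0$. For $0\leq k\leq n$, let $F_k$ be the element of least norm in $A_k$, and let $b_k=\|F_k\|_q$. Then for all $w_1,\dots,w_n\geq0$,
 \begin{equation}
  \Big\|\Big(\sum_{k=1}^nw_k^2u_k^2\Big)^{1/2}\Big\|_q\leq C\Lambda_p(n)\Big(b_n^{\bar q-1}\sum_{k=1}^nw_k^{\bar q}(b_k-b_{k-1})\Big)^{1/\bar q}.
 \end{equation}
\end{lemma}
\begin{proof}
 Since the $A_k$ are nested, $b_k$ is non-decreasing, and \eqref{three-point} with $\Psi=0$ gives
 \begin{equation}\label{pythagoras}
  \int D(F_k,F_j)\leq b_k^q-b_j^q\leq qb_n^{q-1}(b_k-b_j),\qquad 0\leq j\leq k\leq n.
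 \end{equation}
 If $q\geq2$, then $(\sum w_k^2u_k^2)^{q/2}\leq n^{q/2-1}\sum w_k^q|u_k|^q$. Integrating and applying \eqref{bregman2} and \eqref{pythagoras} proves the claim, because $\frac12-\frac1q=\frac1p-\frac12$.

 If $q<2$, we apply the dyadic argument of Rademacher and Menshov (see \cite{kashin}) to the functions $G_k=|F_k|^{q/2}\in L^2$. By \eqref{bregman2} and \eqref{pythagoras}, $\|G_k-G_j\|_2^2\leq C(b_k^q-b_j^q)$ for $j\leq k$. For $0\leq l\leq\log_2n$, put
 \[
  R_l=\Big(\sum_{1\leq i\leq n/2^l}\big(G_{i2^l}-G_{(i-1)2^l}\big)^2\Big)^{1/2}.
 \]
 Telescoping gives $\|R_l\|_2^2\leq Cb_n^q$. The binary expansion of $k$ shows that $G_k\leq G_0+\sum_lR_l$ for every $k\leq n$. Therefore $\|M\|_q^{q/2}=\|\max_kG_k\|_2\leq Cb_n^{q/2}\log(en)$. Since $(2-q)/q=1-2/p$, it follows that $\|M\|_q^{2-q}\leq C\Lambda_p(n)^2b_n^{2-q}$. We insert this and \eqref{pythagoras} into \eqref{square-max} to finish the proof.
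\end{proof}

We can now state the first main result.

\begin{theorem}\label{main}
 Let $1<p<\infty$, let $\D\subset L^p(\Omega)$ be bounded, and let $f\in L^p(\Omega)$. For any weights $\lambda_k\geq0$, any $h\in\K$ and any $n\geq1$, the penalized algorithm satisfies
 \begin{equation}\label{main-bound}
  E_n^{\bar p}\leq\|f-h\|_p^{\bar p}+\big(C\Lambda_p(n)\,\delta_n\|h\|_{\K}\big)^{\bar p}.
 \end{equation}
 In particular, the iterates of \eqref{cga} satisfy $\|f-f_n\|_p\leq C\Lambda_p(n)\,\epsilon_n\|f\|_{\K}$ for $f\in\K$.
\end{theorem}
For $p=2$ and $\lambda_k=0$, this gives \eqref{sx-bound} and, up to the value of the constant, the bound of \cite{ls}. If each maximum over $\D$ is only found up to a factor $t\in(0,1]$, then Lemma \ref{volume} and all of our upper bounds hold with $\|h\|_{\K}/t$ in place of $\|h\|_{\K}$, by the same proofs.

Positive weights give control of the coefficients.

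\begin{corollary}\label{hilbert}
 Let $p=2$, and suppose that $\epsilon_n\leq Bn^{-\gamma}$ for all $n\geq1$, where $B,\gamma>0$. With $\lambda_k=Bk^{1/2-\gamma}$, the penalized algorithm satisfies
 \begin{equation}
  \|f-f_n\|_2^2+cB^2n^{-2\gamma}\Big(\sum_{i=1}^n|a_i|\Big)^2\leq\|f-h\|_2^2+CB^2n^{-2\gamma}\|h\|_{\K}^2
 \end{equation}
 for all $n\geq 1$ and $h\in\K$, where $c$ and $C$ depend only on $\gamma$.
\end{corollary}
\begin{proof}
 For later use we allow any $p$, and take $\lambda_k=Bk^{1/q-\gamma}$. Then $\sum_{k\leq n}\lambda_k^{-q}\leq CB^{-q}n^{\gamma q}$. By the definition of $\delta_n$ and H\"older's inequality,
 \begin{equation}\label{holder}
  \delta_n\leq CBn^{-\gamma},\qquad Bn^{-\gamma}\sum_{i=1}^n|a_i|\leq C\Big(\sum_{i=1}^n|\lambda_ia_i|^p\Big)^{1/p},
 \end{equation}
 with $C=C(p,\gamma)$. For $p=2$ we have $\Lambda_p(n)=1$, and the claim follows from \eqref{penalized} and \eqref{main-bound}.
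\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
 Put $\zeta=\|f-h\|_p$. We may assume that $E_n>\zeta$. Let $F_k$ and $b_k=1/E_k$ be as in Lemma \ref{square}. The numbers $\theta_k=1-\zeta b_k$, $0\leq k\leq n$, are positive and non-increasing. Since $\bar q\geq2$,
 \[
  \sum_{k=1}^n\frac{b_k-b_{k-1}}{\theta_{k-1}^{\bar q}}\leq\theta_n^{2-\bar q}\int_0^{b_n}\frac{dt}{(1-\zeta t)^2}=b_n\theta_n^{1-\bar q}.
 \]
 Combining Lemma \ref{volume} with Lemma \ref{square} for $w_k=1/\theta_{k-1}$, we obtain $1\leq C\Lambda_p(n)\delta_n\|h\|_{\K}b_n\theta_n^{-1/\bar p}$, that is,
 \[
  E_n^{\bar p}\theta_n\leq\big(C\Lambda_p(n)\delta_n\|h\|_{\K}\big)^{\bar p}.
 \]
 It remains to note that $E_n^{\bar p}-\zeta^{\bar p}=E_n^{\bar p}\big(1-(1-\theta_n)^{\bar p}\big)\leq\bar pE_n^{\bar p}\theta_n$.
\end{proof}

\section{A Regularized Algorithm with the Optimal Rate}\label{regularized}
Lemma \ref{volume} does not require $F_k$ to have least norm in $A_k$. In this section we accept a slightly larger norm in exchange for a bounded square function. To do so we add a term which depends on the earlier functionals. Regularizers built from the history of an iteration are used in a related way in online learning \cite{duchi,zhang}.

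Since $\Lambda_2(n)=1$, we assume that $p\neq2$. Fix $0<\eta\leq1$ and put $W_{-1}=0$. For $k\geq0$, the \emph{regularized algorithm} sets
\begin{equation}\label{reg-alg}
 F_k=\arg\min_{F\in A_k}\Phi_k(F),\qquad\Phi_k(F)=\int\big(|F|^q+\eta^qW_{k-1}^{q-s}|F|^s\big),\qquad
 g_{k+1}=\arg\max_{g\in\D}|\ip{F_k}g|,
\end{equation}
where, with $u_j=F_j-F_{j-1}$ as before,
\begin{equation}
 s=1,\quad W_k=\max_{0\leq j\leq k}|F_j|\quad\text{if }p>2;\qquad\qquad
 s=2,\quad W_k=\Big(\sum_{j=1}^ku_j^2\Big)^{1/2}\quad\text{if }p<2 .
\end{equation}
The iterate $f_k$ is still given by \eqref{penalized}.

In both cases $s<q$ and $W_k\in L^q$. So $\Phi_k$ is continuous, coercive and strictly convex on $L^q$, and $F_k$ is well defined whenever $E_k>0$. It vanishes at the point $k+1$, because the value there does not enter the constraints. Finding $F_k$ is a convex problem in $k+1$ Lagrange multipliers: for some $z\in\operatorname{span}(f,d_1,\dots,d_k)$, the value $F_k(\omega)$ minimizes $|x|^q+\eta^qW_{k-1}(\omega)^{q-s}|x|^s-z(\omega)x$ over $x\in\R$.

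\begin{theorem}\label{main2}
 Let $1<p<\infty$ with $p\neq2$, let $\D\subset L^p(\Omega)$ be bounded, and let $f\in L^p(\Omega)$. For any weights $\lambda_k\geq0$, any $h\in\K$ and any $n\geq1$, the regularized algorithm satisfies
 \begin{equation}
  E_n\leq(1+C\eta)\|f-h\|_p+C\eta^{-1}\delta_n\|h\|_{\K}.
 \end{equation}
 In particular, if $\eta=1$ and all weights vanish, then $\|f-f_n\|_p\leq C\epsilon_n\|f\|_{\K}$ for $f\in\K$.
\end{theorem}

\begin{corollary}\label{all-p}
 Let $1<p<\infty$, and suppose that $\epsilon_n\leq Bn^{-\gamma}$ for all $n\geq1$, where $B,\gamma>0$. Take $\lambda_k=Bk^{1/q-\gamma}$, and run the regularized algorithm with $\eta=1$ (or the penalized algorithm if $p=2$). Then for all $n\geq1$,
 \begin{equation}\label{k-functional}
  \|f-f_n\|_p+Bn^{-\gamma}\sum_{i=1}^n|a_i|\leq C(p,\gamma)\inf_{h\in\K}\big(\|f-h\|_p+Bn^{-\gamma}\|h\|_{\K}\big).
 \end{equation}
\end{corollary}
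\begin{proof}
 By \eqref{holder}, the left-hand side is at most $C(p,\gamma)E_n$, and $\delta_n\leq C(p,\gamma)Bn^{-\gamma}$. Now apply Theorem \ref{main2}, or Theorem \ref{main} if $p=2$.
\end{proof}
The choice $h=f$ gives \eqref{headline}. The infimum in \eqref{k-functional} is the $K$-functional of the pair $(L^p,\K)$ at $Bn^{-\gamma}$, so we also get the rate $n^{-\gamma\vartheta}$ on the interpolation space $[L^p,\K]_{\vartheta,\infty}$. Polynomial decay is not essential. For a prescribed $n$ and any $\epsilon\geq\epsilon_n$, the constant weights $\lambda_k=n^{1/q}\epsilon$ give \eqref{k-functional} at step $n$, with $\epsilon$ in place of $Bn^{-\gamma}$ and a constant depending only on $p$.

\begin{proof}[Proof of Theorem \ref{main2}]
 We may assume that $E_n>0$. Put $m_k=\Phi_k(F_k)$. For $1\leq k\leq n$ we have $F_k\in A_{k-1}$, so \eqref{three-point} applied to $\Phi_{k-1}$ gives
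 \begin{equation}\label{gain}
  m_k-m_{k-1}\geq\int D(F_k,F_{k-1})+\eta^q\int\big(W_{k-1}^{q-s}-W_{k-2}^{q-s}\big)|F_k|^s .
 \end{equation}
 Both terms are non-negative, so $m_k$ is non-decreasing. The main step is to show that
 \begin{equation}\label{W-bound}
  \eta^q\|W_n\|_q^q\leq Cm_n .
 \end{equation}

 First let $p>2$. We claim that, pointwise,
 \begin{equation}\label{pointwise}
  W_{k-1}^q-W_{k-2}^q\leq C\Big(D(F_k,F_{k-1})+\big(W_{k-1}^{q-1}-W_{k-2}^{q-1}\big)|F_k|\Big).
 \end{equation}
 At a point where the left-hand side is positive, $W_{k-1}=|F_{k-1}|$. If $|F_k|\leq W_{k-1}/2$ there, then $D(F_k,F_{k-1})\geq cW_{k-1}^q$ by \eqref{bregman}. Otherwise we use $x^q-y^q\leq px(x^{q-1}-y^{q-1})$ for $x\geq y\geq0$, with $x=W_{k-1}<2|F_k|$. This proves \eqref{pointwise}. Multiplying by $\eta^q\leq1$, integrating and summing over $k$, we get $\eta^q\|W_{n-1}\|_q^q\leq Cm_n$ from \eqref{gain}. Since $W_n^q\leq W_{n-1}^q+|F_n|^q$, this gives \eqref{W-bound}.

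 Now let $p<2$. The second term of $\Phi_{k-1}$ is then quadratic, so in the proof of \eqref{three-point} it can be expanded exactly. This adds $\eta^q\int W_{k-2}^{q-2}u_k^2$ to the right-hand side of \eqref{gain}. Together with \eqref{bregman2}, we obtain
 \begin{equation}\label{gain2}
  m_k-m_{k-1}\geq c\int|u_k|^q+\eta^q\int W_{k-2}^{q-2}u_k^2 .
 \end{equation}
 Put $u_0=0$. Since $W_k^2=W_{k-2}^2+u_{k-1}^2+u_k^2$ and $q>2$,
 \[
  W_k^q-W_{k-1}^q\leq\tfrac q2W_k^{q-2}u_k^2\leq C\big(W_{k-2}^{q-2}u_k^2+|u_{k-1}|^q+|u_k|^q\big).
 \]
 We multiply by $\eta^q$, integrate and sum over $k$. As $W_0=0$, \eqref{W-bound} follows from \eqref{gain2}.

 Next, put $b=1/E_n$. By \eqref{duality}, $A_n$ contains an element of norm $b$. Evaluating $\Phi_n$ at this element and using H\"older's inequality and \eqref{W-bound}, we find
 \[
  m_n\leq b^q+\eta^q\|W_n\|_q^{q-s}b^s\leq b^q+C\eta^sm_n^{1-s/q}b^s .
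 \]
 Thus $y=m_n^{1/q}/b$ satisfies $y^q\leq1+C\eta^sy^{q-s}$. Also $y\geq1$ by \eqref{duality}, so $y\leq y^s\leq1+C_0\eta$ for some $C_0=C_0(p)$. It follows that
 \begin{equation}\label{final-bounds}
  \max_{k\leq n}\|F_k\|_q\leq m_n^{1/q}\leq(1+C_0\eta)b,\qquad\Big\|\Big(\sum_{k=1}^nu_k^2\Big)^{1/2}\Big\|_q\leq C\eta^{-1}b .
 \end{equation}
 For $p<2$ the second bound is immediate from \eqref{W-bound}. For $p>2$ it follows from \eqref{square-max} with $M=W_n$, from \eqref{W-bound}, and from the bound $\sum_k\int D(F_k,F_{k-1})\leq m_n$ given by \eqref{gain}.

 Finally, let $\theta=1-(1+C_0\eta)b\|f-h\|_p$. If $\theta\leq0$, the theorem holds. Otherwise Lemma \ref{volume} applies with $\theta_k\geq\theta$, and \eqref{final-bounds} gives $\theta\leq C\eta^{-1}b\,\delta_n\|h\|_{\K}$. Multiplying by $E_n$ completes the proof.
\end{proof}

\section{Lower Bounds}\label{lower}
For $\gamma>\frac12$, the example in \cite{sx} shows that no method can improve the rate in \eqref{headline}. The dictionary $\{k^{1/2-\gamma}e_k\}\subset\ell^2$ has $\epsilon_n=O(n^{-\gamma})$ \cite{ball}. The average of its first $2n$ elements is at distance at least a constant times $n^{-\gamma}$ from every $n$-term expansion, and $\ell^2$ embeds isometrically in $L^p(0,1)$.

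The purpose of this section is to show that the factor $\Lambda_p(n)$ in Theorem \ref{main} is sharp as well. So for $p\neq2$, the algorithm \eqref{cga} has to be modified in order to reach the entropy rate.

\begin{proposition}\label{sharp}
 Let $1<p<\infty$ and $\gamma>1$. There are a measure space $\Omega$ and a bounded dictionary $\D\subset L^p(\Omega)$ such that, for all $n\geq1$,
 \begin{equation}
  \epsilon_n(B_1(\D))\leq Cn^{-\gamma}\qquad\text{and}\qquad\sup_{f\in B_1(\D)}\|f-f_n\|_p\geq c\Lambda_p(n)n^{-\gamma}.
 \end{equation}
 Here $f_n$ is generated by \eqref{cga}, and $c$ and $C$ depend only on $p$ and $\gamma$.
\end{proposition}
As in the example above, the dictionary is not normalized and the target depends on $n$. We first construct the directions of the residuals, and then build a dictionary which produces them.

\begin{lemma}\label{curve}
 For every $n\geq n_0(p)$ there are functions $x_0,\dots,x_n$ in some space $L^p$ such that $\ip{Jx_k}{x_j}=e^{-|k-j|/n}$ for all $j,k$, and
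 \begin{equation}\label{curve-bound}
  \Big\|\Big(\sum_{k=1}^n|x_k-x_{k-1}|^2\Big)^{1/2}\Big\|_p+\frac1n\Big\|\Big(\sum_{k=0}^n|x_k|^2\Big)^{1/2}\Big\|_p\leq\frac C{\Lambda_p(n)} .
 \end{equation}
\end{lemma}
For $p>2$ the $x_k$ will be translates of a function with a logarithmic peak, as in Menshov's example of an orthogonal series with large partial sums (see \cite{kashin}). We place a small jump at the top of the peak, where $J$ amplifies it most.

\begin{proof}
 It suffices to construct functions with values in a Euclidean space, with $Jx=|x|^{p-2}x$ as before. Indeed, let $\Gamma$ be a standard Gaussian vector in that space. For fixed vectors $v,v',v_k$ we have
 \[
  \mathbb E\big[J(\Gamma\cdot v)\,\Gamma\cdot v'\big]=\mathbb E|\Gamma_1|^p\,(Jv\cdot v'),\qquad
  \mathbb E\Big(\sum_k(\Gamma\cdot v_k)^2\Big)^{p/2}\leq C\Big(\sum_k|v_k|^2\Big)^{p/2}.
 \]
 The identity follows by splitting $v'$ into parts parallel and orthogonal to $v$. The inequality follows from Jensen's inequality if $p\leq2$ and from Minkowski's if $p>2$. So the scalar functions $\Gamma\cdot x_k/(\mathbb E|\Gamma_1|^p)^{1/p}$ on the product space inherit both properties. In each of the two cases below we use
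 \begin{equation}\label{cauchy}
  e^{-|t|}=\frac1{2\pi}\int_\R\frac{2\cos(t\xi)}{1+\xi^2}\,d\xi .
 \end{equation}

 \emph{The case $p\leq2$.} Give $\R$ the probability measure $d\xi/(\pi(1+\xi^2))$, and let $x_k(\xi)=e^{ik\xi/n}\in\mathbb C=\R^2$. Then $Jx_k=x_k$, and \eqref{cauchy} gives the required pairings. Since $p>1$,
 \[
  \|x_k-x_{k-1}\|_p^p\leq\int_\R\frac{\min(2,|\xi|/n)^p}{1+\xi^2}\,d\xi\leq\frac Cn .
 \]
 The function $|x_k-x_{k-1}|$ does not depend on $k$, so the first term in \eqref{curve-bound} is at most $Cn^{1/2-1/p}$. The second equals $\sqrt{n+1}/n\leq Cn^{1/2-1/p}$.

 \emph{The case $p>2$.} Let $\kappa=\kappa(p)>0$ be a constant to be chosen below, and let $n$ be large in terms of $p$ and $\kappa$. Until $\kappa$ is chosen, no constant depends on it. Put $\mu=n^{-1/4}$, $L(t)=\log(e/t)$, $L_0=L(\mu)$ and $\beta=(2\kappa)^{-1/2}L_0^{-1}\leq\frac12$. For $t\in\R$ define
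 \[
  \ell(t)=\begin{cases}L(\max(|t|,\mu)),&|t|\leq1,\\ e^{1-|t|},&|t|>1,\end{cases}\qquad
  v(t)=\beta\operatorname{sgn}(t)\Big(1-\frac{|t|}\mu\Big)_+^3,\qquad w=1-\sqrt{1-v^2}.
 \]
 Let $y=\ell^{2/p}(1-w,v):\R\to\R^2$. Since $(1-w,v)$ is a unit vector, $Jy=\ell^{2/q}(1-w,v)$. Note that $\ell=L_0$ on the support of $v$ and $w$. For $\alpha\in\{2/p,2/q\}\subset(0,2)$, let $\phi_\alpha=\ell^\alpha(1-w)=\ell^\alpha-L_0^\alpha w$, which is an even function. With the convention $\hat\phi(\xi)=\int\phi(t)e^{-it\xi}dt$, Parseval's identity gives
 \begin{equation}\label{parseval}
  \int_\R Jy(t-t_1)\cdot y(t-t_2)\,\kappa\,dt=\frac1{2\pi}\int_\R\kappa\big(\hat\phi_{2/p}\hat\phi_{2/q}+L_0^2|\hat v|^2\big)\cos((t_1-t_2)\xi)\,d\xi .
 \end{equation}
 We compare the density in \eqref{parseval} with the one in \eqref{cauchy}.

 Integration by parts gives $\hat v=-2i\beta(1-\psi)/\xi$, where
 \[
  \psi(\xi)=3\int_0^1(1-t)^2\cos(\mu\xi t)\,dt=\frac{6(\mu\xi-\sin\mu\xi)}{(\mu\xi)^3}.
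 \]
 These formulas show that $0<\psi\leq1$, that $\psi$ is comparable to $\min(1,(\mu\xi)^{-2})$, and that $1-\psi\leq C\min(1,\mu^2\xi^2)\leq C\mu^2\xi^2\psi$. By the choice of $\beta$ we have $\kappa L_0^2|\hat v|^2=2(1-\psi)^2/\xi^2$. Hence, for large $n$,
 \begin{equation}\label{angular}
  (1+\xi^2)\Big(\frac2{1+\xi^2}-\kappa L_0^2|\hat v|^2\Big)=2\psi(2-\psi)-\frac{2(1-\psi)^2}{\xi^2}\in[\psi,4\psi].
 \end{equation}

 We next show that, for some $C_1=C_1(p)$,
 \begin{equation}\label{radial}
  (1+\xi^2)|\hat\phi_{2/p}\hat\phi_{2/q}|\leq C_1\psi .
 \end{equation}
 For $|\xi|\leq1$ this holds because $\|\phi_\alpha\|_1\leq C$. By symmetry it remains to treat $\xi\geq1$. Put $\tau=\max(\mu,1/\xi)$. Since $2/p+2/q=2$ and $(\tau\xi)^{-2}\leq C\psi$, it is enough to prove that
 \begin{equation}\label{symbol}
  |\hat\phi_\alpha(\xi)|\leq C\frac{L(\tau)^{\alpha-1}}{\tau\xi^2}.
 \end{equation}
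 We have $\widehat{\ell^\alpha}(\xi)=\frac2\xi\int_\mu^\infty\chi(t)\sin(t\xi)\,dt$, where the continuous function $\chi=-(\ell^\alpha)'$ equals $\alpha L(t)^{\alpha-1}/t$ on $[\mu,1]$ and $\alpha e^{\alpha(1-t)}$ on $[1,\infty)$. On $(\mu,1)$ it satisfies $|\chi'(t)|\leq CL(t)^{\alpha-1}/t^2$. Because $L\geq1$ on $(0,1]$ and $|\alpha-1|<1$,
 \[
  L(t)^{\alpha-1}\leq L(\tau)^{\alpha-1}\big(1+|\log(t/\tau)|\big)\quad(0<t\leq1),\qquad 1\leq L(\tau)^{\alpha-1}/\tau .
 \]
 The interval $(\mu,\tau)$ is empty unless $\tau\xi=1$. In that case $|\sin(t\xi)|\leq t\xi$ shows that it contributes at most $CL(\tau)^{\alpha-1}$ to the integral. On the remaining interval we integrate by parts:
 \[
  \Big|\int_\tau^\infty\chi(t)\sin(t\xi)\,dt\Big|\leq\frac1\xi\Big(\chi(\tau)+\int_\tau^\infty|\chi'|\Big)\leq C\frac{L(\tau)^{\alpha-1}}{\tau\xi}.
 \]
 So $\widehat{\ell^\alpha}$ obeys the bound in \eqref{symbol}. The even function $w$ vanishes for $t\geq\mu$, and $|w^{(j)}|\leq C\beta^2\mu^{-j}$ on $(0,\mu]$ for $j=0,1,2$. The trivial bound and two integrations by parts give
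 \[
  |\hat w(\xi)|\leq C\beta^2\min(\mu,\mu^{-1}\xi^{-2})\leq C\beta^2/(\tau\xi^2).
 \]
 For large $n$ we have $L_0^\alpha\beta^2=L_0^{\alpha-2}/(2\kappa)\leq\min(1,L_0^{\alpha-1})\leq L(\tau)^{\alpha-1}$. This proves \eqref{symbol}, and with it \eqref{radial}.

 Now choose $\kappa=1/(2C_1)$. By \eqref{angular} and \eqref{radial}, the difference of the two densities,
 \[
  \sigma=\frac2{1+\xi^2}-\kappa\big(\hat\phi_{2/p}\hat\phi_{2/q}+L_0^2|\hat v|^2\big),
 \]
 satisfies $\psi/2\leq(1+\xi^2)\sigma\leq5\psi$. In particular $m=\frac1{2\pi}\int\sigma$ lies between $c$ and $C$, and $\int\xi^2\sigma\leq C/\mu$. Let $z_k=m^{-1/2}e^{ik\xi/n}$ for $0\leq k\leq n$. We regard these as unit vectors in a finite-dimensional real subspace of $L^2(\sigma\,d\xi/2\pi;\mathbb C)$. They satisfy
 \begin{equation}\label{atom}
  m\,z_k\cdot z_j=\frac1{2\pi}\int_\R\sigma(\xi)\cos\frac{(k-j)\xi}n\,d\xi,\qquad|z_k-z_{k-1}|^2\leq\frac C{n^2\mu}.
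 \end{equation}
 Our measure space is $(\R,\kappa\,dt)$ together with one atom of mass $m$. We set $x_k(t)=y(t-k/n)$ on $\R$, and $x_k=z_k$ on the atom. Adding \eqref{parseval} and \eqref{atom} and using \eqref{cauchy}, we get $\ip{Jx_k}{x_j}=e^{-|k-j|/n}$.

 It remains to check \eqref{curve-bound}. The function $y$ has a single jump, at the origin, of size $2\beta L_0^{2/p}\leq CL_0^{2/p-1}$. On each side of the origin it is Lipschitz, with $|y'(t)|\leq C\mu^{-1}e^{-2|t|/p}$. For almost every $t$, at most one of the increments $x_k(t)-x_{k-1}(t)$ crosses the jump, and none does unless $t\in[0,1]$. Therefore
 \[
  \Big(\sum_{k=1}^n|x_k(t)-x_{k-1}(t)|^2\Big)^{1/2}\leq CL_0^{2/p-1}\mathbf 1_{[0,1]}(t)+Cn^{-1/4}e^{-2|t|/p}.
 \]
 On the atom, the same quantity is at most $Cn^{-3/8}$ by \eqref{atom}. Since $L_0\geq\frac14\log(en)$, the first term in \eqref{curve-bound} is at most $C/\Lambda_p(n)$. The second is at most $\sqrt{n+1}/n$ by Minkowski's inequality, as $\|x_k\|_p=1$.
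\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
 Fix $n\geq n_0$, take $x_0,\dots,x_n$ from Lemma \ref{curve}, and put $\rho=e^{-1/n}$. Define
 \[
  g_0=x_0,\qquad g_k=\frac{2(x_{k-1}-\rho x_k)}{1-\rho^2}=\frac{2(x_{k-1}-x_k)}{1-\rho^2}+\frac{2x_k}{1+\rho}\quad(1\leq k\leq n).
 \]
 For $0\leq j\leq n$, the lemma gives
 \begin{equation}\label{pairings}
  \ip{Jx_j}{g_k}=\begin{cases}\rho^j,&k=0,\\0,&1\leq k\leq j,\\2\rho^{k-1-j},&j<k\leq n.\end{cases}
 \end{equation}
 Apply \eqref{cga} to $f=g_0$ with the dictionary $\{g_0,\dots,g_n\}$, and suppose that the first $j$ steps select $g_1,\dots,g_j$. The span of these elements contains $x_0-\rho^jx_j$, and $Jx_j$ annihilates it. So the residual is $\rho^jx_j$, and if $j<n$ then \eqref{pairings} shows that $g_{j+1}$ is the unique next choice. By induction, the error is at least $\rho^n=1/e$ during the first $n$ steps.

 Let $\D_n$ be this dictionary multiplied by $\Lambda_p(n)n^{-\gamma}$, and denote its elements by $g_k'$. By \eqref{curve-bound},
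 \begin{equation}\label{block-square}
  \Big\|\Big(\sum_{k=0}^n|g_k'|^2\Big)^{1/2}\Big\|_p\leq Cn^{1-\gamma}.
 \end{equation}
 We claim that for every real $m>0$, the set $B_1(\D_n)$ is covered by at most $2^m$ balls of radius
 \begin{equation}\label{block-cover}
  Cn^{-\gamma}\varphi(m/n),\qquad\text{where}\quad\varphi(x)=\begin{cases}x^{-1}\log(20/x),&x\leq1,\\2^{-x/2},&x>1.\end{cases}
 \end{equation}
 For $m\leq n$ we use random rounding, in the manner of Maurey. Put $t=m/(20n)$ and $\Delta=10m^{-1}\log(1/t)$. Given $\sum|a_k|\leq1$, round the numbers $a_k/\Delta$ independently to adjacent integers $N_k$ with $\mathbb EN_k=a_k/\Delta$. Then $\mathbb E\sum|N_k|\leq1/\Delta$. Symmetrization, Khintchine's inequality and \eqref{block-square} give $\mathbb E\|\sum(\Delta N_k-a_k)g_k'\|_p\leq C\Delta n^{1-\gamma}$. By Markov's inequality, some outcome satisfies both bounds up to a factor of $3$. The number of integer vectors with $\sum|N_k|\leq3/\Delta$ is at most
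 \[
  t^{-3/\Delta}\Big(\sum_{j\in\mathbb Z}t^{|j|}\Big)^{n+1}\leq e^{0.3m}e^{3t(n+1)}\leq e^{0.6m}\leq2^m .
 \]
 This proves the claim for $m\leq n$. The centers lie in the span of $\D_n$, and for $m<1$ the only center is $0$. For $m>n$, we start from the covering for $m=n$. In a normed space of dimension at most $n+1$, a ball of radius $R$ is covered by at most $2^{m-n}$ balls of radius $3R\cdot2^{-(m-n)/(n+1)}$. Refining each ball in this way gives \eqref{block-cover}.

 Now place the dictionaries $\D_n$, for $n=2^j\geq n_0$, on disjoint measure spaces, and let $\D$ be their union. It is bounded by \eqref{block-square}. Given an integer $m\geq1$, put $\nu=\frac12\min(1,\gamma-1)$ and $m_n=c_0m\min(n/m,m/n)^\nu$, where $c_0=c_0(\gamma)$ is so small that $\sum_nm_n\leq m$. The set $B_1(\D)$ lies in the closure of the sum of the sets $B_1(\D_n)$. Adding the coverings \eqref{block-cover} with parameters $m_n$, we get
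 \[
  \epsilon_m(B_1(\D))\leq C\sum_nn^{-\gamma}\varphi(m_n/n)\leq Cm^{-\gamma}\sum_{x=2^j/m}x^{-\gamma}\varphi\big(c_0x^{-1}\min(x,1/x)^\nu\big).
 \]
 The summand is $O(x^{1+\nu-\gamma}\log x)$ as $x\to\infty$, and it tends to zero faster than any power of $x$ as $x\to0$. So the last sum is bounded independently of $m$, and $\epsilon_m(B_1(\D))\leq Cm^{-\gamma}$.

 Finally, let $n$ be the least power of two with $n\geq\max(m,n_0)$, and let $f=g_0'\in\D_n$. Elements of the other blocks have zero pairing with every function supported on this block, so the first $n$ steps are the ones computed above. Hence $\|f-f_m\|_p\geq e^{-1}\Lambda_p(n)n^{-\gamma}\geq c\Lambda_p(m)m^{-\gamma}$.
\end{proof}

\section{Conclusion}\label{conclusion}
In $L^p$, the worst-case ratio between the error of the Chebyshev greedy algorithm on $B_1(\D)$ and the entropy of $B_1(\D)$ has exact order $\Lambda_p(n)$. It is bounded only for $p=2$. Regularizing the selection step removes this factor for all $1<p<\infty$, and penalizing the projection step keeps the coefficients bounded in $\ell^1$.

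Several questions remain. Our weights $\lambda_k$ require an upper bound on the entropy, and it would be useful to choose them adaptively. We bound $\sum|a_i|$ by a constant multiple of $\|f\|_{\K}$, and we do not know whether a greedy method can keep the rate with the constant $1$. Our square function estimates rely on the form of the $L^p$ norm, so other Banach spaces and the endpoints $p=1,\infty$ are not covered.

\end{document}
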